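\documentclass[letterpaper]{article}
\usepackage[a4paper,top=3cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\K}{\mathcal K}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\tp}{top}

\begin{document}
\title{Gaussian Law for the Smith Normal Form of the $q$-Varchenko Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
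\maketitle

\begin{abstract}
The invariant factors of the $q$-Varchenko matrix of a real hyperplane arrangement are products of cyclotomic polynomials $\Phi_d$, and Varchenko's determinant gives the sum of the exponents of each $\Phi_d$. In this paper, we bound the second moment of these exponents from both sides by explicit matroid invariants, for every arrangement and every $d$. We then settle the problem of the Smith normal form of the braid arrangement asymptotically: for each $d\ge3$, the exponent of $\Phi_d$ in a random invariant factor obeys a central limit theorem, with mean and variance linear in the rank. The same law holds in types $B$ and $D$.
\end{abstract}

\section{Introduction}

Varchenko \cite{Var} attached a matrix to every real hyperplane arrangement and factored its determinant. Gao and Zhang \cite{GZ} showed that this matrix has a diagonal form over the integer polynomial ring exactly for semigeneral arrangements. For all other arrangements the natural object is the Smith normal form over $\mathbb Q[q]$, with every weight equal to $q$. Denham and Hanlon \cite{DH} found the exponents of $\Phi_1$ and $\Phi_2$ in this form. Some special families are treated in \cite{CCM,BJM}.

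The central example is the braid arrangement, whose matrix $\big(q^{\operatorname{inv}(u^{-1}v)}\big)_{u,v\in S_n}$ was studied by Zagier \cite{Zag}. Stanley \cite[\S7]{St} records its Smith normal form as an open problem, and names $\Phi_3$ and $\Phi_4$ as the next cases to understand. It was computed for $n\le6$ in \cite{DH}, and the kernel at a primitive $n(n-1)$-th root of unity is described in \cite{HS,Den}. For fixed $d\geq3$ and large $n$, we know of no earlier result on the distribution of the exponents beyond their mean.

\medskip

In this paper, we find the limiting distribution for every $d\ge 3$. The main tool is a second-order companion to Varchenko's formula, valid for all real arrangements. We fix notation in section 2 and state the results in section 3. In section 4, we compute the residues of the inverse Varchenko matrix. Sections 5 and 6 bound the second moment from above and from below, and section 7 proves the limit law.

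\medskip

Our answer to Stanley's problem is asymptotic. We do not obtain the individual multiplicities, and the limiting variance is only placed between two explicit positive constants. The proofs are elementary except for one step of the lower bound, which uses theorems of Kapranov--Schechtman \cite{KS} and Beilinson--Bernstein \cite{BB}.

\section{Preliminaries}

Throughout, $\A=\{H_1,\dots,H_N\}$ is a finite real affine arrangement with $r=r(\A)$ regions.

\subsection{Hyperplane Arrangements}

A \emph{flat} is a nonempty intersection of hyperplanes. For a flat $F$, let $\A_F$ be the set of hyperplanes containing $F$, let $\A^F$ be the arrangement induced on $F$, and put $r_F=r(\A^F)$. For a nonempty central arrangement $\mathcal B$, put $\beta(\mathcal B)=|\chi'_{\mathcal B}(1)|$. This number is nonzero exactly when the matroid of $\mathcal B$ is connected \cite{Cr}. A proper flat $F$ is \emph{dense} if $\beta_F:=\beta(\A_F)\neq0$. We write $m_F=r_F\beta_F$, and $\tp(F)$ for the largest index of a hyperplane in $\A_F$.

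\begin{definition}
For distinct dense flats $F,G$, define $z(F,G)=z(G,F)$ by
\[
z(F,G)=\begin{cases}
r_G\,\beta_F\,\beta\big((\A_G)^F\big)&\text{if }\A_F\subset\A_G,\\
r_{F\cap G}\,\beta_F\,\beta_G&\text{if $F\cap G\ne\emptyset$ and, as matroids, }\A_{F\cap G}=\A_F\oplus\A_G.
\end{cases}
\]
For all remaining pairs, set $z(F,G)=0$.
\end{definition}

The two cases are the two-element nested sets of De Concini and Procesi \cite{DP}.

For a face $K$ and a region $C$, let $K\circ C$ be the region that has $K$ as a face and lies on the same side as $C$ of every hyperplane containing $K$. If $\A$ is central and nonempty, the Witt identity \cite[Chapter 7]{AM} states that
\begin{equation}\label{witt}
\sum_{K:\,K\circ C=C'}(-1)^{\codim K}=\begin{cases}1&\text{if }C'=-C,\\0&\text{otherwise.}\end{cases}
\end{equation}

\subsection{The Varchenko Matrix}

Give each hyperplane $H$ a variable $x_H$, and put $x_F=\prod_{H\in\A_F}x_H$. The \emph{Varchenko matrix} $V$ is indexed by the regions, and $V_{C,C'}$ is the product of the $x_H$ over the hyperplanes separating $C$ from $C'$. Setting every $x_H=q$ gives the \emph{$q$-Varchenko matrix} $V_q$.

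\begin{theorem}[Varchenko \cite{Var}]\label{det}
$\det V=\prod_{F\text{ dense}}(1-x_F^2)^{m_F}$.
\end{theorem}

Let $V_F$ be the Varchenko matrix of $\A_F$. Let $V^F$ be that of $\A^F$, where a hyperplane of $\A^F$ is weighted by the product of the variables of the hyperplanes of $\A\setminus\A_F$ that cut it out.

\begin{lemma}\label{restdet}
Let $F$ be dense. On the hypersurface $x_F^2=1$,
\[
(\det V^F)^{\beta_F}=\prod_{G\text{ dense},\ \A_G\not\subseteq\A_F}(1-x_G^2)^{z(F,G)}.
\]
\end{lemma}
\begin{proof}
By Theorem \ref{det}, a flat $Y\subsetneq F$ contributes to $\det V^F$ the factor $1-(x_Y/x_F)^2$ with exponent $r_Y\beta((\A_Y)^F)$. The connected matroid $\A_F$ lies in one component of $\A_Y$. Hence the contraction $(\A_Y)^F$ can be connected in only two cases: $\A_Y$ is connected, or $\A_Y=\A_F\oplus\A_G$ for a unique dense $G$. Take $G=Y$ in the first case. In both cases $(x_Y/x_F)^2=x_G^2$ on the hypersurface, and the exponent is $z(F,G)/\beta_F$.
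\end{proof}

For a face $K$, let $V_K^+$ be the inverse of the principal submatrix of $V$ on the regions having $K$ as a face, extended by zero to an $r\times r$ matrix. Such a region $C'$ satisfies $V_{C',C}=V_{C',K\circ C}V_{K\circ C,C}$ for every $C$. Therefore
\begin{equation}\label{gate}
(V_K^+V)_{C',C}=\begin{cases}V_{C',C}&\text{if }C'=K\circ C,\\0&\text{otherwise.}\end{cases}
\end{equation}

\subsection{Smith Normal Form}

A nonsingular matrix over a discrete valuation ring with uniformizer $t$ is equivalent to a diagonal matrix $\operatorname{diag}(t^{e_i})$. We call the $e_i$ its \emph{exponents}. The sum of the $j$ smallest exponents is the least order of a $j\times j$ minor. One list \emph{majorizes} another if they have the same sum and, for each $j$, its $j$ largest entries have at least as large a sum. The quantity $\sum_i\binom{e_i}2$ is monotone under majorization.

For a matrix $W$ over the fraction field, let $\deg W$ be the largest pole order of a minor, the empty minor included. If $\mathsf N$ is the column span of $W$ over the ring, then $\deg W$ is the length of $\mathsf N$ modulo its integral vectors.

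We will work near a point $\xi\in\C^N$, some of whose coordinates may vanish. Substitute $x_H=\xi_He^{a_H}$ and regard $V$ as a holomorphic germ at $a=0$. A dense flat $F$ is \emph{resonant} if $\xi_F^2=1$, where $\xi_F=\prod_{H\in\A_F}\xi_H$. Put $a_F=\sum_{H\in\A_F}a_H$ and $T_F=\{a_F=0\}$. Then $\det V$ is a unit times $\prod a_F^{m_F}$, the product being over resonant flats. Define
\[
Z^+(\xi)=\sum_{\{F,G\}}z(F,G),\qquad
Z^-(\xi)=\sum_{\{F,G\}:\ \tp(F)\ne\tp(G)}z(F,G),
\]
where both sums run over unordered pairs of distinct resonant flats.

A direction $c\in\C^N$ is \emph{admissible} if it lies in no $T_F$ with $F$ resonant. Let $e_i(\xi,c)$ be the exponents of $V$ on the line $a=tc$, and put $B(\xi,c)=\sum_i\binom{e_i(\xi,c)}2$.

If every $\xi_H$ is the same primitive $d$-th root of unity and $c=(1,\dots,1)$, then the $e_i(\xi,c)$ are the exponents of $\Phi_d$ in the invariant factors of $V_q$ over $\mathbb Q[q]$. In this case $F$ is resonant exactly when $d$ divides $2|\A_F|$, and we write $Z_d^\pm$ for $Z^\pm(\xi)$.

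\section{The Main Results}

Let $\Gamma_n$ be the $q$-Varchenko matrix of the braid arrangement in $\mathbb R^n$. Fix $d$, and let $X_n$ be the exponent of $\Phi_d$ in one of the $n!$ invariant factors of $\Gamma_n$, chosen uniformly at random. Put
\[
\K=\{k\ge2: d\mid k(k-1)\},\qquad p_k=\frac1{k(k-1)},
\]
\[
\mu_d=\sum_{k\in\K}p_k,\qquad s_d=\sum_{k\in\K}(k^2-3k+1)\,p_k^2 .
\]
If $d\ge3$, then $2\notin\K$, so $s_d>0$.

\begin{theorem}\label{clt}
For every $d\ge3$, the limit $\sigma_d^2=\lim\Var(X_n)/n$ exists and satisfies
\[
0<s_d\le\sigma_d^2\le s_d+2\sum_{j,k\in\K,\ j<k}\frac{p_k}{k-j}<\infty .
\]
Moreover, $(X_n-\mu_dn)/(\sigma_d\sqrt n)$ converges in distribution to a standard normal variable.
\end{theorem}

For a prime power $d$ we have $\mu_d=1-\frac\pi d\cot\frac\pi d$. Thus almost all invariant factors contain $\Phi_3$ about $(1-\frac{\pi}{3\sqrt3})n$ times and $\Phi_4$ about $(1-\frac\pi4)n$ times, with Gaussian fluctuations of order $\sqrt n$. The cases $d=1,2$ behave differently: by \cite{DH}, $n-X_n$ is then distributed as the number of cycles of a random permutation, whose variance has order $\log n$.

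\begin{corollary}\label{BD}
The convergence in distribution in Theorem \ref{clt} also holds, with the same $\mu_d$ and $\sigma_d$, for the Coxeter arrangements of types $B_n$ and $D_n$.
\end{corollary}

Theorem \ref{det} says that the exponents of $\Phi_d$ add up to $\sum m_F$, summed over resonant flats. The next theorem is its second-order companion.

\begin{theorem}\label{moment}
Let $\A$ be any real arrangement, with its hyperplanes in any order. Let $d\ge1$, and let $e_1,\dots,e_r$ be the exponents of $\Phi_d$ in the invariant factors of $V_q$. Then
\[
Z_d^-\ \le\ \sum_{i=1}^r\binom{e_i}2\ \le\ Z_d^+ .
\]
\end{theorem}

The bounds coincide if no two resonant flats with $\A_F\subset\A_G$ have the same top hyperplane. This includes all semigeneral arrangements, whose dense flats are the hyperplanes. Both inequalities can be strict. For $\Gamma_4$ and $d=3$, the exponents $0,1,2$ occur $17,4,3$ times \cite{DH}, and the theorem reads $2\le3\le4$.

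\section{Residues of the Inverse Varchenko Matrix}

We begin with central arrangements. For Coxeter groups, the recursion in the next proof goes back to Bo\.zejko and Speicher \cite{BS}.

\begin{lemma}\label{simple}
Let $\A$ be central and nonempty, with center $O$. The entries of $(1-x_O^2)V^{-1}$ have as denominators only products of binomials $1-x_G^2$ with $G$ dense and $G\ne O$. Every exponent of $\Phi_d$ in $V_q$ is at most the rank of $\A$.
\end{lemma}
\begin{proof}
Let $\tau$ be the permutation matrix of $C\mapsto-C$, and let $\epsilon=(-1)^{\codim O}$. By \eqref{witt} and \eqref{gate}, $\sum_K(-1)^{\codim K}V_K^+V=x_O\tau$. Since $V_O^+=V^{-1}$ and $\tau^2=I$, this gives
\[
(x_O^2-1)V^{-1}=(x_O\tau+\epsilon I)\sum_{K\ne O}(-1)^{\codim K}V_K^+ .
\]
Each $V_K^+$ on the right is the inverse Varchenko matrix of a localization of smaller rank. The first claim follows from Theorem \ref{det}, and the second by induction on the rank.
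\end{proof}

Now let $\A$ be arbitrary, fix $\xi$, and let $F$ be resonant. By Lemma \ref{simple}, $V_F^{-1}$ has a simple pole along $T_F$. Its residue
\[
Q_F=(a_FV_F^{-1})|_{T_F}
\]
has poles only along those $T_G$ with $G$ resonant and $\A_G\subsetneq\A_F$. Along $T_F$, the exponents of $V_F$ are at most $1$ and add up to $\beta_F$. So $Q_F$ has rank $\beta_F$. Also $Q_FV_F=0$ on $T_F$.

The regions with a face spanning $F$ correspond to the pairs $(K,C_0)$, where $K$ is a region of $\A^F$ and $C_0$ is a region of $\A_F$. Let $\iota$ be the matrix of the inclusion of these regions among all regions. Splitting the separating hyperplanes into those in $\A_F$ and the others gives
\begin{equation}\label{split}
\iota^TV\iota=V^F\otimes V_F,\qquad \iota^TV=(I\otimes V_F)\,Y,
\end{equation}
where $Y$ is a polynomial matrix.

\begin{lemma}\label{residue}
The matrix $V^{-1}$ has a simple pole along $T_F$, with residue
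\[
W_F:=(a_FV^{-1})|_{T_F}=\iota\big((V^F)^{-1}\otimes Q_F\big)\iota^T .
\]
\end{lemma}
\begin{proof}
Work first with the variables $x_H$. Write $V$ in blocks as $\left(\begin{smallmatrix}M&J\\J^T&M'\end{smallmatrix}\right)$ with $M=V^F\otimes V_F$, and let $\Sigma=M'-J^TM^{-1}J$. Then
\[
V^{-1}=\iota M^{-1}\iota^T+\begin{pmatrix}-M^{-1}J\\I\end{pmatrix}\Sigma^{-1}\begin{pmatrix}-J^TM^{-1}&I\end{pmatrix}.
\]
By \eqref{split}, $M^{-1}J$ is $(V^F)^{-1}\otimes I$ times a polynomial matrix. By Theorem \ref{det}, $1-x_F^2$ divides $\det V$ and $\det M$ to the same power $r_F\beta_F$, so it cancels in $\det\Sigma=\det V/\det M$.

Hence the denominators of the second summand are products of binomials $1-y^2$, where $y\neq x_F$ is a nonconstant squarefree monomial. After the substitution $x_H=\xi_He^{a_H}$, such a binomial is either a unit or a unit times a linear form not proportional to $a_F$. So the second summand has no pole along $T_F$. The same is true of $(V^F)^{-1}$, and the lemma follows.
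\end{proof}

Fix a hyperplane $H$. Let $\xi'$ be obtained from $\xi$ by setting $\xi_H=0$, and use primes for the objects attached to $\xi'$. The flats resonant for $\xi'$ are the flats $G$ resonant for $\xi$ with $H\notin\A_G$. The factorization in the next lemma underlies the proofs of Theorem \ref{det} in \cite{DH2,HW}.

\begin{lemma}\label{theta}
The matrix $\Theta=(V')^{-1}V$ is holomorphic at $a=0$, and
\[
\det\Theta=\prod_{F\text{ dense},\ H\in\A_F}(1-x_F^2)^{m_F}.
\]
\end{lemma}
\begin{proof}
The only possible poles are simple poles along $T_G$, with $G$ resonant for $\xi'$. The residue there is $W_G'V$. It vanishes by Lemma \ref{residue}, by \eqref{split}, and because $Q_GV_G=0$ on $T_G$. The determinant is given by Theorem \ref{det}.
\end{proof}

\section{Upper Bound for the Second Moment}

In this section, we prove the right-hand inequality of Theorem \ref{moment}. The idea is to enlarge the line $a=tc$ to a plane, where the second moment is controlled by the poles of the residues.

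\begin{lemma}\label{plane}
Let $M$ be an $r\times r$ matrix over $\OO=\C\{h,\ell\}$. Suppose that $\det M$ is a unit times $\prod_j(h-\gamma_j\ell)^{m_j}$, where the $\gamma_j\in\C$ are distinct, and that $\prod_j(h-\gamma_j\ell)\,M^{-1}$ is holomorphic. Let $\delta_j$ be the degree, over $\C\{\ell\}$, of the residue $\big((h-\gamma_j\ell)M^{-1}\big)|_{h=\gamma_j\ell}$. Let $e_i$ be the exponents of $M(h,0)$. Then

(a) $2\sum_i\binom{e_i}2\le\sum_j\delta_j$;

(b) $\delta_k\le\sum_{j\ne k}\delta_j$ for each $k$.
\end{lemma}
\begin{proof}
Let $L=M^{-1}\OO^r/\OO^r$. This module is finite over $\C\{\ell\}$ by Weierstrass preparation. It has no $\ell$-torsion, because its elements have no pole along $\ell=0$. So $L$ is a lattice in $L[\ell^{-1}]$. Since $L/\ell L\cong\coker M(h,0)$, the operator $h$ has Jordan blocks of sizes $e_i$ on $L/\ell L$.

The operator $u=h/\ell$ on $L[\ell^{-1}]$ satisfies $\prod_j(u-\gamma_j)=0$. Let $\pi_j$ be its spectral projections, and put
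\[
L^+=\bigoplus_j\pi_jL,\qquad L^-=\bigoplus_j(L\cap\pi_jL).
\]
Then $L^+$ is the smallest $u$-stable lattice containing $L$, and $L^-$ is the largest one contained in $L$.

An element of $L$ with all residues zero is zero. So the residue along the $j$-th line identifies $\pi_jL$ with the column span $\mathsf N_j$ of the $j$-th residue matrix. An element of $L\cap\pi_jL$ has only one pole, so its residue is holomorphic. Conversely, if $y\in\mathsf N_j$ is holomorphic, then $My=0$ on the $j$-th line, and $y/(h-\gamma_j\ell)$ lies in $L\cap\pi_jL$. Therefore
\[
\delta_j=\len\big(\pi_jL/(L\cap\pi_jL)\big),\qquad \len(L^+/L^-)=\sum_j\delta_j .
\]

For (a), put $L_k=L+uL+\dots+u^kL$. Multiplication by $\ell^k$ gives
\[
L_k/L_{k-1}\cong h^kL/(h^kL\cap\ell^kL_{k-1}).
\]
Since $\ell^kL_{k-1}\subseteq\ell L$, this module surjects onto $h^k(L/\ell L)$, which has dimension $\sum_i\max(e_i-k,0)$. Summing over $k\ge1$ gives $\len(L^+/L)\ge\sum_i\binom{e_i}2$. Now apply the same argument to the dual lattice $L^*$ with the transposed operators. The Jordan type is unchanged and $(L^*)^+=(L^-)^*$, so $\len(L/L^-)\ge\sum_i\binom{e_i}2$ as well. Adding the two inequalities proves (a).

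For (b), note that $L/L^-$ surjects onto $\pi_kL/(L\cap\pi_kL)$. It also embeds in the sum of the other quotients $\pi_jL/(L\cap\pi_jL)$, because if $v\in L$ and $\pi_jv\in L$ for all $j\ne k$, then $\pi_kv\in L$.
\end{proof}

\begin{proposition}\label{upper}
For every $\xi$ and every admissible $c$, we have $B(\xi,c)\le Z^+(\xi)$.
\end{proposition}
\begin{proof}
Restrict $V$ to the plane $a=hc+\ell w$ with $w$ generic. The hyperplanes $T_F$ cut this plane in distinct lines, so Lemma \ref{plane} applies. The residue $W_F$ has poles only along the codimension two subspaces $\Delta=T_F\cap T_G$. Write $\deg_\Delta W_F$ for its degree over the local ring of $T_F$ along $\Delta$. On a line through the origin that lies in $T_F$ but in no $\Delta$, a minor of $W_F$ has a pole of order at most $\sum_\Delta\deg_\Delta W_F$. Hence
\begin{equation}\label{sumdelta}
2B(\xi,c)\le\sum_\Delta\ \sum_{F\in\mathcal R_\Delta}\deg_\Delta W_F ,
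\end{equation}
where $\mathcal R_\Delta$ is the set of resonant $F$ with $T_F\supset\Delta$.

Fix $\Delta$. The indicator vectors of the sets $\A_F$, $F\in\mathcal R_\Delta$, span a two-dimensional space. Such a space contains at most three nonzero $0/1$ vectors, and if it contains three, then one is the sum of the other two. So $\mathcal R_\Delta$ is either $\{F,F_0\}$ with $|\A_F|\le|\A_{F_0}|$, or $\{F,G,F_0\}$ with $\A_{F_0}=\A_F\sqcup\A_G$. In the second case $z(F,G)=0$, since $\A_{F\cap G}=\A_{F_0}$ is connected.

At a generic point of $\Delta$ near $0$, the resonant flats are exactly the members of $\mathcal R_\Delta$. Lemma \ref{plane}(b), applied to a generic plane through such a point, gives
\[
\deg_\Delta W_{F_0}\le\sum_{F\in\mathcal R_\Delta\setminus\{F_0\}}\deg_\Delta W_F .
\]
Let $F\in\mathcal R_\Delta\setminus\{F_0\}$. No $G\in\mathcal R_\Delta$ has $\A_G\subsetneq\A_F$, so $Q_F$ has no pole along $\Delta$. As $Q_F$ has rank $\beta_F$, Lemmas \ref{residue} and \ref{restdet} give
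\[
\deg_\Delta W_F\le\beta_F\ord_\Delta\det V^F=\sum_{G\in\mathcal R_\Delta\setminus\{F\}}z(F,G)=z(F,F_0).
\]
Thus the inner sum in \eqref{sumdelta} is at most $2\sum_{\{F,G\}\subseteq\mathcal R_\Delta}z(F,G)$. Each pair of resonant flats belongs to exactly one $\mathcal R_\Delta$, and the proposition follows.
\end{proof}

\section{Lower Bound for the Second Moment}

In this section, we prove the left-hand inequality of Theorem \ref{moment}. We first treat a generic direction, and then show that $(1,\dots,1)$ behaves like a generic direction.

The order of a minor of $V$ on the line $a=tc$ is smallest for generic $c$, while the order of $\det V$ is the same for all admissible $c$. So the exponents are constant on a nonempty Zariski open set of directions, and these \emph{generic exponents} majorize those of every admissible direction. Let $B(\xi)$ be the generic value of $B(\xi,c)$.

\begin{proposition}\label{lower}
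For every $\xi$, we have $B(\xi)\ge Z^-(\xi)$.
\end{proposition}
\begin{proof}
We use induction on the number of nonzero coordinates of $\xi$, the case $\xi=0$ being trivial. Let $H$ be the last hyperplane with $\xi_H\ne0$, and let $\xi'$, $V'$ and $\Theta$ be as in Lemma \ref{theta}. Then
\[
Z^-(\xi)-Z^-(\xi')=\omega:=\sum z(G,F),
\]
where the sum runs over the flats $G,F$ resonant for $\xi$ with $H\notin\A_G$ and $H\in\A_F$. It suffices to show that $B(\xi)\ge B(\xi')+\omega$.

\medskip
\noindent\textbf{Step 1: a degeneration.} Let $c'$ be a generic direction for $\xi'$. Put $a_H=h$, and let the other coordinates be $\ell c'$. The matrix $V'$ is symmetric and depends only on $\ell$. After a congruence over $\C\{\ell\}$, we may assume that $V'=\operatorname{diag}(\ell^{k_i})$, where $\sum_i\binom{k_i}2=B(\xi')$. Apply the same congruence to $V$, and conjugate $\Theta$ accordingly.

Since $V=V'\Theta$ is symmetric, $V_{ij}$ is divisible by $\ell^{\max(k_i,k_j)}$. Hence $\Theta_{ij}$ vanishes at $\ell=0$ whenever $k_j>k_i$. So $\Theta|_{\ell=0}$ is block triangular. Let $\Theta_k(h)$ be its diagonal block on the indices with $k_i=k$.

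Set $(\ell,h)=(\eta^2t,t)$ and multiply $V$ on both sides by $\operatorname{diag}(\eta^{-k_i})$. The result is holomorphic in $(\eta,t)$. For small $\eta\ne0$, its exponents in $t$ are those of an admissible direction. At $\eta=0$ it equals $\bigoplus_kt^k\Theta_k(t)$. By Lemma \ref{theta}, the determinant has the same order in $t$ in both cases, and the orders of the minors can only rise at $\eta=0$. So the generic exponents for $\xi$ majorize the exponents of $\bigoplus_kt^k\Theta_k(t)$. Using $\binom{k+s}2\ge\binom k2+ks$, we obtain
\[
B(\xi)\ge B(\xi')+\ord_h\Omega,\qquad\text{where }\Omega(h)=\prod_k\det\Theta_k(h)^k .
\]

\medskip
\noindent\textbf{Step 2: computation of $\Omega$.} Since $\Theta(V')^{-1}=(V')^{-1}\Theta^T$, the matrix $\Theta$ acts on the vector space $(V')^{-1}\C\{\ell\}^r/\C\{\ell\}^r$ for each small $h$. Filter this space by pole order. On the $j$-th graded piece, the determinant of $\Theta$ is $\prod_{k\ge j}\det\Theta_k(h)$. So the determinant on the whole space is $\Omega(h)$.

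Return to the original basis and translate the line $\ell c'$ to $b+\ell c'$, with $b$ small. With $\OO=\C\{b,h,\ell\}$, the module $(V')^{-1}\OO^r/\OO^r$ has projective dimension at most one over $\OO$ and is finite over $\C\{b,h\}$. It is therefore free over $\C\{b,h\}$. The determinant $\Omega(b,h)$ of $\Theta$ on it is holomorphic, and $\Omega(0,h)=\Omega(h)$.

For generic $b$, the translated line meets the hyperplanes $T_G$, with $G$ resonant for $\xi'$, in distinct generic points $b_G$. By Lemma \ref{residue}, taking residues identifies the fiber of our module with
\[
\bigoplus_G\operatorname{im}W_G'(b_G)=\bigoplus_G\iota\big(\C^{r_G}\otimes\operatorname{im}Q_G(b_G)\big).
\]
Taking residues in $\Theta V^{-1}=(V')^{-1}$ gives $\Theta W_G=W_G'$. So $\Theta$ acts on the summand indexed by $G$ as $\big((V')^G\big)^{-1}V^G\otimes I$. By Lemma \ref{restdet}, its determinant there is
\[
\left(\frac{\det V^G}{\det (V')^G}\right)^{\beta_G}=\prod_{F\text{ dense},\ H\in\A_F}(1-x_F^2)^{z(G,F)},
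\]
evaluated at $(b_G,h)$. Letting $b\to0$, we find
\[
\Omega(h)=\prod_G\ \prod_{F\text{ dense},\ H\in\A_F}(1-\xi_F^2e^{2h})^{z(G,F)} .
\]
This has order $\omega$ at $h=0$, which completes the induction.
\end{proof}

We now recall the two results needed to compare directions. Let $\A$ be central with center $O$, and let $j:U\hookrightarrow\C^p$ be the inclusion of the complement of its complexification. Local systems on $U$ are regarded as perverse sheaves.

\begin{itemize}
\item[(KS)] (\cite{KS}; see also \cite[\S6]{SV}.) On perverse sheaves constructible with respect to the flats, there are exact functors $E_K$ to vector spaces, indexed by the faces. For each region $C$, there are natural maps $\gamma_C:E_O\to E_C$ and $\delta_C:E_C\to E_O$. The $E_K$ are the stalks of the sheaf of cohomology with support in $\mathbb R^p$, and the $\gamma_C$ are its generalization maps. Verdier duality dualizes the $E_K$ and exchanges $\gamma_C$ with $\delta_C$. The space $E_C$ is the fiber over $C$ of the local system on $U$, and $\gamma_{C'}\delta_C$ is transport along a minimal positive path from $C$ to $C'$.

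\item[(BB)] (\cite[\S5.1]{BB}; for Hodge modules, \cite[Theorem 3.2]{DV}.) Let $\mathcal L$ be a rank one local system of finite order on $U$, and let $f$ be a polynomial whose zero set is the complement of $U$. Put $\mathcal L_m=\mathcal L\otimes f^s$, with coefficients in $\C[s]/(s^m)$. Let $J^m\subseteq j_!\mathcal L$ be the image of $\ker(j_!\mathcal L_m\to j_*\mathcal L_m)$. Then the Jantzen filtration $J^\bullet$ is the weight filtration, numbered from the top. In particular, it does not depend on $f$.
\end{itemize}

\begin{proposition}\label{direction}
If all $\xi_H$ are roots of unity, then the exponents $e_i(\xi,c)$ are the same for all $c\in\mathbb Z_{>0}^N$.
\end{proposition}
\begin{proof}
Suppose first that $\A$ is central, with defining forms $\alpha_H$. Consider the rank one local system over $\C[t]/(t^m)$ in which a positive half-turn across $H$, in either direction, is multiplication by $x_H=\xi_He^{tc_H}$. It has the form $\mathcal L_m$, where $\mathcal L$ depends only on $\xi$, $f=\prod\alpha_H^{c_H}$, and $s$ is a nonzero multiple of $t$.

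For $j_*\mathcal L_m$, the sheaf of cohomology with support in $\mathbb R^p$ is the direct image of a locally constant sheaf on the union of the regions. Hence $(\gamma_C)_C:E_O(j_*\mathcal L_m)\to\bigoplus_CE_C$ is an isomorphism. By duality, so is $\sum_C\delta_C:\bigoplus_CE_C\to E_O(j_!\mathcal L_m)$. Under these isomorphisms, the map $E_O(j_!\mathcal L_m)\to E_O(j_*\mathcal L_m)$ has matrix $(\gamma_{C'}\delta_C)$. This is $V$ modulo $t^m$. Since $E_O$ is exact,
\[
\#\{i:e_i(\xi,c)\ge m\}=\dim E_O(J^m).
\]
By (BB), the right side does not depend on $c$.

If $\A$ is not central, pass to its cone. Give the new hyperplane $H_0$ a weight $\xi_{H_0}$ that is a root of unity of large prime order, so that no flat inside $H_0$ is resonant. By Lemma \ref{theta}, setting $x_{H_0}=0$ does not change the exponents, and it turns the Varchenko matrix of the cone into $V\oplus V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{moment}]
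Let every $\xi_H$ be the same primitive $d$-th root of unity. The upper bound is Proposition \ref{upper}. The set $\mathbb Z_{>0}^N$ is Zariski dense, so it contains a generic direction. By Proposition \ref{direction}, the direction $(1,\dots,1)$ has the generic exponents. The lower bound is then Proposition \ref{lower}.
\end{proof}

\section{Limit Law for the Braid Arrangement}

In this section, we prove Theorem \ref{clt} and Corollary \ref{BD}. The dense flats of the braid arrangement correspond to the subsets $I\subseteq\{1,\dots,n\}$ of size $k\ge2$. Such a flat has $\beta_F=(k-2)!$ and $r_F=(n-k+1)!$, and it is resonant exactly when $k\in\K$. In the next lemma, all indices run over the elements of $\K$ that are at most $n$, and $v_k=n-k+1$.

\begin{lemma}\label{moments}
We have $\E X_n=\sum_kv_kp_k=\mu_dn+O(\log n)$, and
\[
0\le\Var X_n-\sum_kv_k(k^2-3k+1)p_k^2\le2\sum_{j<k}\frac{v_kp_k}{k-j}+O(\log n).
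\]
\end{lemma}
\begin{proof}
Theorem \ref{det} gives $\E X_n=\frac1{n!}\sum_k\binom nk(k-2)!\,v_k!=\sum_kv_kp_k$. This differs from $\mu_dn$ by at most $\sum_{k\le n}1/k+1$.

The number $z(F,G)$ vanishes unless the two subsets are disjoint or one contains the other. Ordered pairs of disjoint subsets of sizes $j$ and $k$ contribute $p_jp_ku_{jk}$ to $2Z_d^\pm/n!$, where
\[
u_{jk}=(n-j-k+2)(n-j-k+1)\quad\text{if }j+k\le n,\qquad u_{jk}=0\quad\text{otherwise.}
\]
Pairs $I\subset J$ of sizes $j<k$ contribute to $Z_d^+/n!$ the amount
\[
\frac1{n!}\binom nk\binom kj\,v_k!\,(j-2)!\,(k-j-1)!=\frac{v_kp_j}{k-j}.
\]
Given $J$, the proportion of sets $I$ containing both indices of the top hyperplane of $J$ is $p_k/p_j$. So these pairs contribute to $Z_d^-/n!$ the amount
\[
\frac{v_k(p_j-p_k)}{k-j}=v_kp_jp_k(j+k-1),
\]
and $(Z_d^+-Z_d^-)/n!=\sum_{j<k}v_kp_k/(k-j)$.

For $j\le k$, put $\varepsilon_{jk}=\varepsilon_{kj}=u_{jk}-v_jv_k+(j+k-1)v_k$. This equals $j(j-1)$ if $v_k\ge j$, and $v_k(2j-1-v_k)$ otherwise. In both cases $0\le\varepsilon_{jk}\le1/p_j$. Expanding,
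\[
\frac{2Z_d^-}{n!}+\E X_n-(\E X_n)^2=\sum_kv_k\big(p_k-(2k-1)p_k^2\big)+\sum_{j,k}p_jp_k\varepsilon_{jk}.
\]
Here $p_k-(2k-1)p_k^2=(k^2-3k+1)p_k^2$, and the last sum lies between $0$ and $2\sum_k(k-1)p_k=O(\log n)$. The lemma now follows from Theorem \ref{moment}, because $\Var X_n=2\,\E\binom{X_n}2+\E X_n-(\E X_n)^2$.
\end{proof}

\begin{lemma}\label{super}
The variable $X_{a+b}$ stochastically dominates the sum of independent copies of $X_a$ and $X_b$.
\end{lemma}
\begin{proof}
Let $K$ run over the faces given by the ordered set partitions with two blocks of sizes $a$ and $b$. Each region has exactly one such face. So $\sum_KV_K^+$ is the inverse of a block diagonal matrix $V_0$ whose blocks are $\Gamma_a\otimes\Gamma_b$. By \eqref{gate}, $V_0^{-1}\Gamma_{a+b}$ is a polynomial matrix. Hence $\coker\Gamma_{a+b}$ surjects onto $\coker V_0$, and the sorted exponents of $\Gamma_{a+b}$ dominate those of $V_0$ term by term. The exponents of a tensor product are the pairwise sums of the exponents of its factors.
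\end{proof}

By Lemmas \ref{simple}, \ref{moments} and \ref{super}, the variables $X_n$ satisfy the hypotheses of the following proposition. Its last hypothesis is where the upper bound of Theorem \ref{moment} is used.

\begin{proposition}\label{prob}
Let $X_n$ be random variables with $0\le X_n\le n$. Suppose that $X_{a+b}$ stochastically dominates the sum of independent copies of $X_a$ and $X_b$, that $\E X_n=\mu n+O(\log (n+1))$, and that $\Var X_n=O(n)$. Then $\Var(X_n)/n$ tends to a limit $\sigma^2$, and $(X_n-\mu n)/\sqrt n$ converges in distribution to $N(0,\sigma^2)$.
\end{proposition}
\begin{proof}
Below, $C$ denotes constants that depend only on the sequence.

\medskip
\noindent\textbf{Claim.} \emph{Let $S$ be a sum of independent copies of $X_{n_1},X_{n_2},\dots$, and let $m=\sum n_i$ be large. Let $D$ be a random variable on the same space with $0\le D\le m$ and $\E D\le C\log m$. Then $\Cov(S,D)\ge-Cm^{4/5}$.}

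Cut the $n_i$ into parts of size at most $m^{1/3}$, using at most $2m^{2/3}$ cuts in all. Then $S$ stochastically dominates the corresponding sum $S'$ of independent variables, and $\E S-\E S'=O(m^{2/3}\log m)$. The squares of the part sizes add up to at most $m^{4/3}$. By Hoeffding's inequality, for large $m$,
\[
\Pr(S<\E S-m^{3/4})\le\Pr(S'<\E S'-\tfrac12m^{3/4})\le\exp(-\tfrac12m^{1/6}).
\]
Therefore $\E[(S-\E S)D]\ge-m^{3/4}\,\E D-m^2\exp(-\frac12m^{1/6})$, which proves the claim.

\medskip
Fix a large integer $b$. Split $n$ into $\lfloor n/b\rfloor$ blocks, all of size $b$ except one of size in $[b,2b)$. Make these blocks the leaves of a balanced binary tree, and let $n_w$ be the total size of the leaves below a node $w$. Place independent variables $X^w$, distributed as $X_{n_w}$, on the leaves.

At an internal node $w$ with children $w',w''$, use stochastic domination and fresh independent randomness to construct
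\[
X^w=X^{w'}+X^{w''}+D_w,\qquad D_w\ge0,
\]
with $X^w$ distributed as $X_{n_w}$. Then $D_w\le n_w$ and $\E D_w\le C\log n_w$. At the root we obtain $X_n=S+T$, where $S$ is the sum over the leaves and $T=\sum_wD_w$.

Each $D_w$ is independent of the leaves that are not below $w$. At depth $j$ there are at most $2^j$ internal nodes, each with $n_w\le3n/2^j$, and there are none unless $2^j<n/b$. So the claim gives
\[
\Cov(S,T)\ge-C\sum_{j:\,2^j<n/b}2^j(n/2^j)^{4/5}\ge-Cnb^{-1/5}.
\]
Consequently,
\begin{equation}\label{varT}
0\le\Var T\le\Var X_n-\Var S+Cnb^{-1/5}.
\end{equation}

As $n\to\infty$, we have $\Var(S)/n\to\Var(X_b)/b$. So \eqref{varT} gives
\[
\liminf_n\frac{\Var X_n}n\ge\frac{\Var X_b}b-Cb^{-1/5}
\]
for all large $b$. As the sequence $\Var(X_n)/n$ is bounded, it converges to some $\sigma^2$. Using \eqref{varT} again,
\[
\limsup_n\frac{\Var T}n\le\sigma^2-\frac{\Var X_b}b+Cb^{-1/5},
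\]
and the right side tends to $0$ as $b\to\infty$. For fixed $b$, the classical central limit theorem shows that $(S-\E S)/\sqrt n$ converges to $N(0,\Var(X_b)/b)$. Letting $b\to\infty$, we conclude that $(X_n-\E X_n)/\sqrt n$ converges to $N(0,\sigma^2)$. Finally, $\E X_n-\mu n=o(\sqrt n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{clt}]
Proposition \ref{prob} gives the existence of $\sigma_d^2$ and the convergence of $(X_n-\mu_dn)/\sqrt n$ to $N(0,\sigma_d^2)$. To bound $\sigma_d^2$, divide the inequalities of Lemma \ref{moments} by $n$ and let $n\to\infty$. The double series converges because $\sum_kp_k\log k<\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{BD}]
Let $\widetilde X_n$ be the random exponent in type $B_n$ or $D_n$. Every region has exactly one face in the orbit of the ray spanned by $(1,\dots,1)$, and the localization at such a face is a braid arrangement on $n$ letters. As in Lemma \ref{super}, $\widetilde X_n$ stochastically dominates $X_n$.

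We compute the mean from Theorem \ref{det}. There are $2^{k-1}\binom nk$ dense flats of type $A_{k-1}$. For $k\in\K$, they contribute $(n-k+1)p_k$ to the mean in type $B_n$, and $(n-k+2)p_k$ in type $D_n$. The remaining dense flats have type $B_k$, respectively $D_k$, with
\[
\beta(B_k)=2^{k-1}(k-1)!,\qquad\beta(D_k)=2^{k-2}(k-2)!\,(k-2).
\]
For each $k$ there are $\binom nk$ of them, each with $r_F=2^{n-k}(n-k)!$, so together they contribute at most $1/(2k)$. Hence $\E\widetilde X_n-\E X_n=O(\log n)$. Under a monotone coupling, $(\widetilde X_n-X_n)/\sqrt n$ tends to $0$ in $L^1$, and the corollary follows from Theorem \ref{clt}.
\end{proof}

\end{document}
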